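# An Efficient Approximation Scheme for the Peripatetic Salesman Problem with Any Number of Tours

Claude

*Autonomous unpublished manuscript*

## Abstract

The $m$-Peripatetic Salesman Problem ($m$-PSP) asks for $m$ pairwise edge-disjoint Hamiltonian cycles of minimum total length. For $m=2$, the best known approximation ratio in metric spaces is $2$. To our knowledge, no constant ratio has been published for general $m$, and no approximation scheme has been published even for two tours in the Euclidean plane.

We give a deterministic efficient polynomial-time approximation scheme (EPTAS) for metrics of bounded doubling dimension, and hence for Euclidean spaces of fixed dimension. The number of tours is part of the input and may be as large as $(n-1)/2$ for $n$ cities. We also give a $2$-approximation for every metric and every $m$. Both algorithms rest on a rounding framework that converts connected spanning subgraphs into edge-disjoint tours at a controlled cost.

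On the negative side, for every fixed $m$, there is no FPTAS in the plane and no PTAS in general metrics unless $\mathrm P=\mathrm{NP}$.

## 1 Introduction

A collection of travelling salesman tours is as diverse as possible when no two of them share an edge. Krarup [22] introduced the problem of finding the cheapest such collection.

**Definition 1 ($m$-PSP).** The input is an integer $m\ge1$ and a metric space $(V,d)$ of $n\ge 2m+1$ *cities*. A *solution* consists of $m$ pairwise edge-disjoint Hamiltonian cycles of the complete graph on $V$. The goal is to minimize their total length, and $\mathrm{OPT}$ denotes the minimum.

**Definition 2 (Doubling Constant).** A metric has *doubling constant* $\lambda$ if every set of diameter $s$ can be covered by $\lambda$ sets of diameter at most $s/2$.

Point sets in $\mathbb R^k$ have doubling constant $2^{O(k)}$. We often use the resulting *packing bound*: for $x\ge1$, a set with diameter at most $xs$ and pairwise distances at least $s$ has at most $\lambda^{\lceil\log_2 2x\rceil}$ points.

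**Remark.** The condition $n\ge2m+1$ is necessary for feasibility, and it is sufficient by Walecki's decomposition of the complete graph. We assume integer distances. For Euclidean input, round each distance up to a multiple of $\varepsilon$ times the smallest one and rescale. This preserves the triangle inequality, costs a factor $1+\varepsilon$, and at most squares $\lambda$.

**Motivation.** Edge-disjoint tours model patrols that never repeat a leg. They also model networks that retain a spanning ring after any $m-1$ links fail. In both settings the distances are often geometric, and the user chooses $m$.

### 1.1 Related Work and Challenges

For metric $2$-PSP, Baburin, Gimadi and Korkishko [3] obtained the ratio $9/4+\varepsilon$. Ageev and Pyatkin [1] improved it to $2$, starting from two edge-disjoint spanning trees of minimum weight. We know of no better worst-case guarantee for Euclidean instances. For larger $m$, there are exact branch-and-cut methods [11] and approximation algorithms for the maximization version [14]. De Berg, López Martínez and Spieksma [6] recently compared the longer of two disjoint tours with a single optimal tour.

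The case $m=1$ is much better understood. Arora [2] and Mitchell [23] gave approximation schemes for Euclidean TSP, and Rao and Smith [24] gave a faster scheme based on spanners. Bartal, Gottlieb and Krauthgamer [5] obtained a PTAS for doubling metrics, which Gottlieb [17] improved to an EPTAS.

**Why not run a TSP scheme on all tours at once?** There are three obstacles.

1. Patching and shortcutting create new edges, which another tour may already use. A state recording only portal crossings cannot detect this.
2. The union of the tours is $2m$-regular, so its treewidth is at least $2m$. Keeping a state for each tour also takes time exponential in $m$.
3. Disjointness can dominate the cost. For evenly spaced points on a circle, the average tour of any solution is $\Omega(m)$ times longer than a shortest tour.

## 2 Results

Our main result is the following. The algorithm receives an upper bound $\lambda$ on the doubling constant, and $|I|$ denotes the input size.

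**Theorem 3 (EPTAS for Doubling Metrics).** For every $\varepsilon\in(0,1)$, a $(1+\varepsilon)$-approximate solution to $m$-PSP can be computed deterministically in time $f(\varepsilon,\lambda)\cdot|I|^{O(1)}$. Here $f$ is a computable function independent of $m$, and the exponent is an absolute constant.

In general metrics, we extend the guarantee of [1] from two tours to any number.

**Theorem 4 (General Metrics).** Metric $m$-PSP, with $m$ part of the input, has a deterministic polynomial-time $2$-approximation.

Theorem 3 cannot be strengthened to an FPTAS or extended to all metrics.

**Theorem 5 (Inapproximability).** Fix $m\ge1$. Unless $\mathrm P=\mathrm{NP}$:

1. $m$-PSP in the Euclidean plane has no FPTAS.
2. Metric $m$-PSP has no polynomial-time approximation with a constant ratio below $123/122$.

**Techniques.** Our framework uses path switching, as in the theory of graph decompositions [9], and it includes a weighted form of detachment in the sense of Hilton [19]. Paying for degree corrections by a flow goes back to Fekete et al. [12]. The scheme uses Baker's shifting [4] and the spanner-and-contraction approach of Klein [21]. To remove the dependence on $m$, we replace the tours by a constant number of randomly drawn representatives, a device used by Gálvez et al. [13] for diverse vertex covers.

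## 3 The Rounding Framework

In this section, distinct cities may be at distance zero. We write $B(v,s)$ for a closed ball and $d(F)$ for the total length of an edge multiset $F$. Define

$$\rho(v)=\min\{s:\ |B(v,s)|\ge 2m+1\},\qquad \hat d(u,v)=\min_{a\in V}\{d(u,a)+2\rho(a)+d(a,v)\}.$$

Both functions are $1$-Lipschitz in each argument.

**Definition 6 (System).** A *system* is a tuple $(T_1,\dots,T_m)$ of connected loopless multigraphs on $V$, each with exactly $n$ edges. Every edge is labelled *firm* or *loose*, and no two firm edges in the system join the same pair of cities. A firm edge $uv$ costs $d(u,v)$, and a loose edge $uv$ costs $\hat d(u,v)$.

A solution is thus a system of Hamiltonian cycles whose edges are all firm.

For $b\in\mathbb Z^V$ with sum zero, let $\|b\|$ be the minimum cost of shipping its positive part to its negative part, where a unit from $u$ to $v$ costs $d(u,v)$. This quantity is subadditive and can be computed by minimum-cost flow. The *imbalance* of $T_i$ is $\tau(T_i)=\|\deg_{T_i}-2\|$.

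**Theorem 7 (Framework).** Given a system of cost $c$, one can compute in polynomial time a solution of length at most $c+\sum_i\tau(T_i)$.

We first correct the degrees and then eliminate the loose edges.

**Lemma 8 (Balancing).** By moving ends of edges, without changing their labels, one can turn any system into a system of Hamiltonian cycles in polynomial time. The cost increases by at most $\sum_i\tau(T_i)$. If this sum is zero, every end moves by distance zero.

*Proof.* Suppose $T_i$ is not $2$-regular. An optimal shipment for $T_i$ sends a unit from a city $u$ of degree at least $3$ to a city $v$ of degree $1$.

For each $j$, let $F^j_u$ and $F^j_v$ be the edges of $T_j$ joining $V\setminus\{u,v\}$ to $u$ and to $v$, respectively. Then
$$|F_u^j|-|F_v^j|=\deg_{T_j}(u)-\deg_{T_j}(v).$$
To *switch* such an edge is to replace its end $u$ by $v$, or conversely. We define two matchings between $F_u=\bigcup_jF_u^j$ and $F_v=\bigcup_jF_v^j$.

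- Firm edges $xu$ and $xv$ are *mates*.
- For each $j$, choose $\min(|F_u^j|,|F_v^j|)$ disjoint pairs of *partners* between $F_u^j$ and $F_v^j$. If $T_j$ has no edge $uv$, fix a $u$–$v$ path in $T_j$ and let its first and last edges be one of these pairs.

Some $e\in F_u^i$ has no partner. Starting at $e$, pass alternately to the mate and to the partner for as long as possible. This traces a path component of the union of the two matchings. Switch all edges encountered. The switched set is closed under taking mates and partners.

**The result is a system.** Mates trade places. A firm edge without a mate moves to a pair occupied by no firm edge. So firm edges remain distinct. In each $T_j$, every city is still connected to $\{u,v\}$. Moreover, $u$ and $v$ remain connected: either $T_j$ has an edge $uv$, or the two end edges of the fixed path were switched together or not at all.

**Cost.** In $T_i$, one unit of degree moves from $u$ to $v$, so $\tau(T_i)$ falls by at least $d(u,v)$. The sequence ends in one of two ways.

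1. It ends at an edge of $F_u$ without a mate. All other switched edges form pairs of mates, so the cost rises by at most $d(u,v)$. No other degrees change.
2. It ends at an edge of some $F_v^j$ without a partner. Then $\deg_{T_j}(v)>\deg_{T_j}(u)$, and so $j\ne i$. All switched edges form pairs of mates, so the cost is unchanged. In $T_j$, one unit of degree moves from $v$ to $u$, which raises $\tau(T_j)$ by at most $d(u,v)$.

Thus the cost plus the total imbalance never increases. If the total imbalance is zero, then $d(u,v)=0$ and it remains zero.

**Termination.** The sum of squared degrees strictly decreases in $T_i$ and does not increase in any other $T_j$. After $O(mn^2)$ steps, every $T_j$ is connected and $2$-regular. ∎

*Proof of Theorem 7.* Apply Lemma 8. Suppose some cycle has a loose edge $uv$, and let $a$ attain the minimum in $\hat d(u,v)$. The city $u$ has at most $2m-1$ firm edges. Hence $B(a,\rho(a))$ contains a city $x\ne u$ that is not joined to $u$ by a firm edge.

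Replace $uv$ by a firm edge $ux$. The modified multigraph is a Hamiltonian path plus one edge, so we still have a system. Its imbalance is $d(x,v)$, and
$$d(u,x)+d(x,v)\le\hat d(u,v).$$
Lemma 8 now gives a system of Hamiltonian cycles with no greater cost and one fewer loose edge. Repeat at most $mn$ times. ∎

## 4 Proof of Inapproximability (Theorem 5)

Take a TSP instance with $k$ points and optimum $L$. Replace each point by $2m+1$ distinct cities within distance $\xi$ of it, so that $n=(2m+1)k$ and $\rho\le2\xi$. Form a system from $m$ copies of a shortest tour, with all edges loose. Theorem 7 gives the upper bound in
$$m(L-2\xi n)\le \mathrm{OPT}\le m(L+6\xi n).$$
The lower bound follows by projecting each tour to the original points.

For part 1, take the vertices of a grid graph and $\xi=1/(100n)$. If the graph is Hamiltonian then $L=k$, and otherwise $L\ge k-1+\sqrt2$. A $(1+\frac1{10k})$-approximation distinguishes these cases, which is NP-hard [20].

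For part 2, a sufficiently small $\xi$ transfers the hardness of approximating metric TSP within any constant below $123/122$ [27]. ∎

## 5 Algorithm for General Metrics (Theorem 4)

The connected spanning subgraphs of the complete graph with exactly $n$ edges are the bases of a matroid, namely the union of the graphic matroid and a uniform matroid of rank one. By matroid union [26, Chapter 42], we can find $m$ disjoint bases $T_1,\dots,T_m$ of minimum total length in polynomial time. Hamiltonian cycles are bases, so this length is at most $\mathrm{OPT}$.

Each $T_i$ has exactly one cycle, so it can be oriented with every out-degree equal to one. Then $\deg_{T_i}-2$ equals in-degree minus out-degree. Shipping one unit backwards along every arc shows that $\tau(T_i)\le d(T_i)$. Label all edges firm and apply Theorem 7. ∎

## 6 Algorithm for Doubling Metrics (Theorem 3)

Set
$$\eta=\varepsilon/50,\qquad \Lambda=4/\eta,\qquad \delta=1/\lceil39/\eta\rceil .$$
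A quantity is *bounded* if it is at most a computable function of $\varepsilon$ and $\lambda$. The notation $O_*(\cdot)$ hides bounded factors.

The algorithm merges nearby cities into sites and groups the sites into blocks of bounded size. It enforces disjointness only inside blocks. Travel between blocks uses a light uncapacitated backbone and pays the price of a loose edge. We solve this relaxation approximately and round it by Theorem 7.

### 6.1 Merging Cities into Sites

In a pseudometric instance, a *site* is a maximal set of cities at mutual distance zero. Let $n_p$ be the number of cities in site $p$, and let $\nu(p)$ be its distance to the nearest other site. The instance is *tame* if it has at least two sites and
$$\nu(p)\le\rho(p)\le\Lambda\,\nu(p)\qquad\text{for every site }p.$$

**Lemma 9 (Snapping).** One can compute in polynomial time a map $c:V\to V$ such that $d'(u,v)=d(c(u),c(v))$ is tame. Moreover, there is a number $\Gamma$ such that the edge set $E$ of every solution satisfies

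- (a) $d'(E)\le20\,d(E)$, and
- (b) $|d(E)-d'(E)-\Gamma|\le10\eta\,d(E)$.

*Proof.* In this proof, $\rho$ and all balls refer to $d$. Let $r(v)$ be the least radius for which $|B(v,r(v))|\ge m+1$. Repeatedly choose an unassigned city $p$ with minimum $r(p)$ as a centre, and set $c(v)=p$ for every unassigned $v\in B(p,\eta\rho(p))$. Since $\rho$ is $1$-Lipschitz,
$$d(v,c(v))\le2\eta\rho(v).\tag{1}$$

**Tameness.** Each site has at most $2m$ cities. So there are at least two sites, and $\nu\le\rho'$, where $\rho'$ refers to $d'$. Applying (1) to the cities of $B(p,\rho(p))$ gives $\rho'(p)\le2\rho(p)$ for every centre $p$.

If centre $p$ precedes centre $q$, then $\eta\rho(p)<d(p,q)$, and hence $\eta\rho(q)<2d(p,q)$. Thus every centre has $\rho\le2\nu/\eta$, which gives $\rho'\le\Lambda\nu$.

**Part (a).** Suppose $p=c(u)$ was chosen before $q=c(v)$, and put $s=d(u,v)+r(u)+r(v)$. We have $r(p)\le r(u)$, $r(p)\le r(v)$, and $d(p,v)>\eta\rho(p)$. We claim that $\eta\rho(p)\le s$.

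If $B(p,r(p))$ and $B(v,r(v))$ intersect, then $\eta\rho(p)<r(p)+r(v)\le s$. Otherwise their union has at least $2m+2$ cities, so
$$\rho(p)\le d(p,v)+r(v)\le\eta\rho(p)+s,$$
which again gives the claim. Therefore
$$d(p,q)\le\eta\rho(p)+d(u,v)+\eta\rho(q)\le3s+\eta\, d(p,q),$$
and $d'(u,v)\le4s$.

Every city $v$ has at least $m$ edges of $E$ of length at least $r(v)$. Thus $m\sum_vr(v)\le2d(E)$, and
$$d'(E)\le4\Big(d(E)+2m\sum_vr(v)\Big)\le20\,d(E).$$

**Part (b).** Call a pair $uv$ *near* if $d(u,v)<\min(\rho(u),\rho(v))$. Let $\Gamma$ be the sum of $d-d'$ over all near pairs. By (1), the two distances differ on any pair $uv$ by at most $2\eta(\rho(u)+\rho(v))$. Two kinds of pairs contribute to $d(E)-d'(E)-\Gamma$.

An edge of $E$ that is not near has $\rho(u)+\rho(v)\le3d(u,v)$. Such edges contribute at most $6\eta\,d(E)$ in absolute value.

The other contributions come from near pairs outside $E$. Suppose $k_v$ of these contain $v$. At most $2m-1$ other cities are strictly closer to $v$ than $\rho(v)$. Hence $E$ has at least $k_v$ edges at $v$ of length at least $\rho(v)$. These pairs therefore contribute at most $2\eta\sum_vk_v\rho(v)\le4\eta\,d(E)$. ∎

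It suffices to find a $(1+\eta)$-approximate solution $E$ for $d'$. Indeed, if $E^*$ is optimal for $d$, then
$$(1-10\eta)\,d(E)\le(1+\eta)\,d'(E^*)+\Gamma\le(1+30\eta)\,d(E^*),$$
and so $d(E)\le(1+\varepsilon)d(E^*)$.

**From now on, $d$, $\rho$ and $\mathrm{OPT}$ refer to the tame instance.** Its set $C$ of sites has doubling constant at most $\lambda$. Put $W=\mathrm{OPT}/m$. Some tour has length at most $W$, so
$$\operatorname{diam}(C)\le W,\qquad\sum_{p\in C}\nu(p)\le W,\tag{2}$$
and every subset of $C$ has a spanning tree of length at most $W$.

### 6.2 Blocks and the Backbone

A pair of distinct sites $p,q$ is *local* if $d(p,q)\le\min(\rho(p),\rho(q))/\delta$. The next lemma combines shifting [4] with ball carving [10].

**Lemma 10 (Blocks).** One can compute a bounded list of partitions of $C$ into *blocks* with the following properties.

1. Each block has a bounded number of sites. Any $p,q$ in one block satisfy $\rho(p)=O_*(\rho(q))$ and $d(p,q)=O_*(\rho(q))$.
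2. Every local pair is separated in at most a $\delta/\Lambda$ fraction of the list.

*Proof.* Let $L=\lceil2\lambda^3\Lambda/\delta\rceil$. We construct one partition for each $(i,j)\in\{0,\dots,L-1\}^2$.

Give $p$ the level $\lfloor\log_{1+1/\delta}\rho(p)\rfloor$. Group the sites into *bands* by the value $\lfloor(\text{level}+i)/L\rfloor$. The levels of a local pair differ by at most one, so at most one value of $i$ separates it.

Within a band, let $\ell$ be the maximum of $\rho/\delta$. Choose and order a maximal subset of the band with pairwise distances at least $L\ell$, and call its members pivots. Assign each site to the first pivot within distance $(L+j)\ell$. The sites assigned to one pivot form a block. The values of $\rho$ in a band have bounded ratio, so property 1 follows from tameness and the packing bound.

Suppose a local pair $p,q$ in this band is separated. Then some pivot $z$ has exactly one of $p,q$ within distance $(L+j)\ell$. Since $d(p,q)\le\ell$, each $z$ does this for at most one $j$. Also, $z\in B(p,2L\ell)$, and this ball has at most $\lambda^3$ pivots. The total fraction is at most $(1+\lambda^3)/L\le\delta/\Lambda$. ∎

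**Nets.** A farthest-first traversal [16] gives sets $N_s\subseteq C$, for $s>0$, that shrink as $s$ grows. The points of $N_s$ are at least $s$ apart, and each site $x$ is at distance less than $s$ from its nearest point $\pi_s(x)\in N_s$.

A graph on sites is a *$\kappa$-net graph* if both ends of every edge $ab$ lie in $N_{d(a,b)/\kappa}$. This is the net-respecting condition of [5]. The *$s$-descent* to $x$ is the walk
$$\pi_s(x),\ \pi_{s/2}(x),\ \pi_{s/4}(x),\ \dots,\ x.$$
It has length at most $3s$ and forms a $3$-net graph.

**Ports.** Put $s_0=\delta\operatorname{diam}(C)/n$ and $N=N_{s_0}$. If $x\in N$, then $\pi_s(x)\in N$ for every $s$. For a site $p$, define
$$s(p)=\max(\delta\nu(p),s_0),\qquad A(p)=\{\pi_{s(p)}(q):\ q\in C,\ d(p,q)\le\rho(p)/\delta\}\subseteq N.$$
The *ports* of a block $K$ are the points of $A(K)=\bigcup_{p\in K}A(p)$. Let $S_K$ be a minimum spanning tree on $A(K)$.

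**Lemma 11 (Backbone).** For each partition from Lemma 10, every $|A(K)|$ is bounded and $\sum_Kd(S_K)=O_*(W)$. Moreover, one can compute a $\kappa$-net graph $G$ on $N$, with $\kappa$ bounded, such that:

1. $d(G)=O_*(W)$;
2. every $A(K)$ is a clique of $G$;
3. any $a,b\in N$ are joined in $G$ by a path of length at most $(1+10\delta)d(a,b)$.

*Proof.* Let $s_K=\min_{p\in K}s(p)$. By tameness and Lemma 10, the set $A(K)\subseteq N_{s_K}$ has diameter $O_*(s_K)$. Its size is therefore bounded. The clique on it has length $O_*(s_K)$ and is a $\kappa$-net graph for a bounded $\kappa$. By (2), $\sum_Ks_K\le2\delta W$. This also bounds $\sum_Kd(S_K)$.

The greedy $(1+\delta)$-spanner of a doubling metric weighs at most $\delta^{-O(\log\lambda)}$ times a minimum spanning tree [8]. Compute this spanner for $N$. Replace each of its edges $xy$, of length $\ell$, by the edge $\pi_{\delta\ell}(x)\pi_{\delta\ell}(y)$ and the two $\delta\ell$-descents. The replacement has length at most $(1+8\delta)\ell$ and is a $(2+1/\delta)$-net graph. Let $G$ be the union of these replacements and the cliques. ∎

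### 6.3 The Relaxation

Fix a partition into blocks. The *network* has a vertex for each site and a separate vertex, called a *junction*, for each point of $N$. It has three kinds of edges.

- An *inner edge* joins sites $p,q$ of one block, possibly with $p=q$. It costs $d(p,q)$. Its capacity is $n_pn_q$ if $p\ne q$, and $\binom{n_p}{2}$ if $p=q$.
- A *port edge* joins a site $p$ to a junction $a\in A(p)$. It costs $d(p,a)+2\rho(a)$.
- A *junction edge* joins any two junctions $a,b$. It costs $d(a,b)$.

We regard the edges of $G$ as junction edges.

**Definition 12 (Plan).** A *route* is a multiset of network edges forming a connected multigraph, with degree $2n_p$ at every site $p$ and even degree at every junction. Loops count twice, and junctions may be unused. A *plan* consists of $m$ routes that together respect the capacities of the inner edges.

**Lemma 13.** A plan can be converted in polynomial time into a solution whose length is at most the cost of the plan.

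*Proof.* An Euler tour of a route visits each site $p$ exactly $n_p$ times. Assign these visits to the distinct cities of $p$. This gives a Hamiltonian cycle. Each of its edges $uv$ comes either from an inner edge or from a passage through junctions. In the second case, the passage costs at least $\hat d(u,v)$.

Initially label all edges loose. We make the edges of the first kind firm, one at a time. Suppose one of them joins sites $p,q$. By the capacity constraint, there are distinct cities $u'\in p$ and $v'\in q$ not yet joined by a firm edge. Replace the edge by a firm edge $u'v'$. The resulting system has imbalance zero. Lemma 8 restores Hamiltonicity without changing the pair of sites joined by any edge, so we can continue.

The final system costs at most as much as the plan. Apply Theorem 7. ∎

**Lemma 14.** For some partition in the list, there is a plan of cost at most $(1+36\delta)\mathrm{OPT}$ whose junction edges all belong to $G$.

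*Proof.* Start from an optimal solution. Replace each edge within a block by the corresponding inner edge. Since the tours are edge-disjoint, the capacities are respected.

Now consider an edge of length $\ell$ between sites $p,q$ in different blocks, with $\rho(q)\le\rho(p)$. Let $y=q$ if $\ell\le\rho(p)/\delta$, and let $y=p$ otherwise. In both cases $\rho(y)\le\rho(q)+\delta\ell$. Put
$$a=\pi_{s(p)}(y)\in A(p),\qquad b=\pi_{s(q)}(q)\in A(q).$$
Replace the edge by the port edge $pa$, a shortest $a$–$b$ path in $G$, and the port edge $bq$. This turns each tour into a route.

Both $s(p)$ and $s(q)$ are at most $\sigma=\delta\ell+s_0$. The replacement therefore costs at most
$$\begin{aligned}&\big(d(p,y)+2\rho(y)+3\sigma\big)+(1+10\delta)\big(d(y,q)+2\sigma\big)+\big(2\rho(q)+3\sigma\big)\\&\qquad\le(1+22\delta)\ell+10s_0+4\rho(q).\end{aligned}$$

If the pair is not local, then $\rho(q)<\delta\ell$. If it is local, then $\rho(q)\le\Lambda\ell$, and it is separated in at most a $\delta/\Lambda$ fraction of the partitions. Averaged over the list, an edge of length $\ell$ thus costs at most $(1+26\delta)\ell+10s_0$. There are $mn$ edges, and $mns_0\le\delta\,\mathrm{OPT}$. ∎

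### 6.4 Contracting the Backbone

For a partition $\Pi$ of $N$, let $G/\Pi$ be obtained by identifying the vertices of each part. The next proof uses the dense-ball decomposition of [5] and the ball separator argument of Har-Peled [18].

**Lemma 15 (Contraction).** Let $G$ be a $\kappa$-net graph on $N$, and let $\gamma\in(0,1]$. In time polynomial in $|I|$ and $1/\delta$, one can compute a partition $\Pi$ of $N$ and trees $Z_P$, for $P\in\Pi$, such that:

1. $Z_P$ is a tree in the complete graph on $N$ whose vertices include $P$;
2. $\sum_Pd(Z_P)\le\gamma\,d(G)$;
3. the treewidth of $G/\Pi$ is at most a computable function of $\kappa,\gamma,\lambda$.

The trees may overlap.

*Proof.* All balls are taken in $N$. Put $\alpha=\gamma/(24\lambda^5)$, and increase $\kappa$ so that $\kappa\ge6/\alpha$. By the packing bound, there is $b\ge1$, depending only on $\kappa$ and $\lambda$, such that every ball $B(z,3s)$ has at most $b$ points of $N_{s/(4\kappa)}$. Put $D=24b^2/\gamma$.

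For a $\kappa$-net graph $H$ on $N$, let $\mu_H(z,s)$ be the total length of its edges inside $B(z,s)$. For $U\subseteq N$, let $\partial U$ be the vertices of $U$ with a neighbour outside $U$.

**Step 1: Cuts.** For all $z$ and $s>0$, there is a ball $U$ with
$$B(z,s)\subseteq U\subseteq B(z,2s),\qquad|\partial U|\le\mu_H(z,3s)/s+b.\tag{3}$$
To see this, choose the radius uniformly in $[s,2s]$. The expected number of cut edges of length at most $s$ is at most $\mu_H(z,3s)/s$. The inner ends of longer cut edges lie in $N_{s/\kappa}\cap B(z,2s)$, which has at most $b$ points.

**Step 2: Sparse graphs.** Call $H$ *sparse* if $\mu_H(z,s)\le2\lambda^5Ds$ for all $z,s$. We show that sparse graphs have treewidth at most some $w=w(\kappa,\gamma,\lambda)$.

Let $S\subseteq N$ with $|S|>2\lambda^3$. Take a ball $B(z,s)$ of minimum radius containing at least $|S|/(2\lambda^3)$ points of $S$. Then $s>0$. The ball $B(z,2s)$ is covered by $\lambda^3$ balls of radius $s/2$, so it contains fewer than $|S|/2$ points of $S$.

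By (3), deleting at most $6\lambda^5D+b$ vertices leaves at most $(1-\frac1{2\lambda^3})|S|$ points of $S$ in each component. A set with $|S|\le2\lambda^3$ can simply be deleted. Repeating $O(\lambda^3)$ times on the heaviest component leaves at most half of the original set in each component. A graph in which every vertex set has such a separator of size $h$ has treewidth $O(h)$ [25].

**Step 3: Dense balls.** Call $(z,s)$ *dense* if $s\in\{2^j:j\in\mathbb Z\}$ and $\mu_G(z,s)\ge Ds$. If there is no dense pair, then $G$ is sparse, and we return the partition into singletons.

Otherwise, take a dense pair with minimum $s$. Cover $B(z,3s)$ by $\lambda^5$ sets of diameter at most $s/4$. The edges of length at most $s/4$ that meet one such set lie in a common ball of radius $s/2$. By minimality, these edges have total length at most $\lambda^5Ds/2$ over all the sets. Longer edges inside $B(z,3s)$ have their ends among at most $b$ points, so they contribute at most $3b^2s$. Hence
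$$\mu_G(z,3s)\le\lambda^5Ds.\tag{4}$$

Choose $U$ by (3), and put $X=\partial U$. Then $|X|\le2\lambda^5D$. The graph $G[U]$ is sparse: use the minimality of $s$ for radii at most $s/2$, and (4) for larger radii.

Let $Y$ consist of the $\alpha s$-descents to all $x\in X$, together with a spanning tree on their at most $b$ starting points. It is a connected $\kappa$-net graph containing $X$, or is empty if $X$ is empty. Its length satisfies
$$d(Y)\le3\alpha s|X|+6bs\le\gamma Ds/2.$$

**Step 4: Recursion.** Obtain $G'$ from $G$ by deleting the edges of $G[U]$ and adding $Y$. This is a $\kappa$-net graph with $d(G')\le d(G)-Ds/2$. Recursively compute a partition $\Pi'$ for $G'$.

Merge the parts that meet $Y$, and give the merged part a spanning tree of the union of $Y$ and their trees. Then remove the vertices of $U\setminus X$ from their parts and make them singletons with trivial trees. The other trees stay unchanged. Call the result $\Pi$. Its trees have total length at most
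$$\gamma\,d(G')+d(Y)\le\gamma\,d(G).$$

We show by induction that $G/\Pi$ has treewidth at most $w+1$. The edges outside $G[U]$ avoid $U\setminus X$. Since $Y$ is connected, they form a minor of $G'/\Pi'$. The remaining edges form $G[U]$ with $X$ identified to one vertex, which has treewidth at most $w+1$. These two graphs share at most one vertex, so the bound follows.

A dense ball contains an edge, so $2s\ge s_0$, and each step reduces the length by at least $s_0$. There are at most $d(G)/s_0\le n^3/\delta$ steps. ∎

Apply Lemma 15 to the backbone. Since $d(G)=O_*(W)$, we can choose $\gamma$ with $1/\gamma$ bounded so that
$$\sum_{P\in\Pi}d(Z_P)\le\delta W.\tag{5}$$

### 6.5 Solving the Relaxation

Let $E_K$ be the set of inner and port edges at the sites of block $K$. Its size is bounded. A *piece* for $K$ is a vector $x\in\mathbb Z_{\ge0}^{E_K}$ with degree $2n_p$ at each $p\in K$.

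The *pattern* of a multiplicity vector replaces each odd entry by $1$ and each positive even entry by $2$. It preserves the support and all degree parities.

We optimize within one block using the following result, where $\operatorname{enc}$ denotes encoding length.

**Theorem 16 (Goemans and Rothvoss [15]).** Given rational polyhedra $\mathcal P,\mathcal Q\subseteq\mathbb R^k$, with $\mathcal P$ a polytope, one can find a multiset of integer points of $\mathcal P$ whose sum lies in $\mathcal Q$, or decide that none exists, in time $\operatorname{enc}(\mathcal P)^{2^{O(k)}}\operatorname{enc}(\mathcal Q)^{O(1)}$.

**Lemma 17 (One Block).** Divide $\{1,\dots,m\}$ into a bounded number of groups, of sizes $m_j$. For each group $j$ and pattern $\psi$ on $E_K$, let a penalty in $\mathbb Z_{\ge0}\cup\{\infty\}$ be given. In time $O_*(|I|^{O(1)})$, one can choose $m$ pieces that jointly respect the capacities and minimize their total cost plus penalties.

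*Proof.* Introduce a variable $z_{j,\psi}\ge0$ for each finite penalty, and variables $x_e,y_e$ for $e\in E_K$. Define $\mathcal P$ by the degree equations for $x$ and
$$\sum_{j,\psi}z_{j,\psi}=1,\qquad x_e=\sum_{j,\psi}\psi_ez_{j,\psi}+2y_e,\qquad0\le y_e\le2m\sum_{j,\psi:\,\psi_e>0}z_{j,\psi}.$$
An integer point describes a piece together with its group and pattern.

Let $\mathcal Q$ impose $\sum_\psi z_{j,\psi}=m_j$, the capacities, and an upper bound on cost plus penalties. Apply Theorem 16, with binary search on this upper bound. The dimension is bounded, and $\operatorname{enc}(\mathcal P)=O_*(\log 2m)$ because $n_p\le2m$. Any bounded power of $\log 2m$ is $O_*(m)$. ∎

It remains to coordinate the blocks. A bounded number of representative routes suffices for this.

**Lemma 18 (Representatives).** Suppose there are at least two blocks, and some plan of cost $c^*$ has all its junction edges in $G$. A plan of cost at most $c^*+3\delta\,\mathrm{OPT}$ can be computed in time $O_*(|I|^{O(1)})$.

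*Proof.* Form the *quotient network* by keeping only the junction edges of $G$ and identifying the junctions in each part of $\Pi$. Keep loops and parallel edges, with their costs. A *template* assigns multiplicities in $\{0,1,2\}$ to its edges, so that they form a connected multigraph that contains all sites and has even degrees. The pattern of each route of the assumed plan is a template.

Call a pattern on $E_K$ *anchored* if its support connects every site of $K$ to a junction. Since there are at least two blocks, every route has an anchored pattern on every block.

Let $k=\max_K|E_K|$. By Lemma 11, we can choose a bounded integer $t_0$ with
$$3^k\sqrt{2/t_0}\ \sum_K2d(S_K)\le\delta W.\tag{6}$$
Divide the $m$ tour indices into $t=\min(m,t_0)$ groups, with sizes $m_1,\dots,m_t$ as equal as possible.

Consider templates $\theta_1,\dots,\theta_t$. For block $K$, give a pattern $\psi$ in group $j$ the penalty

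- $\infty$, if $\psi$ is not anchored;
- $0$, if $\psi$ is anchored and equals $\theta_j|_{E_K}$;
- $2d(S_K)$, otherwise.

Let $\varphi_K$ be the resulting optimum in Lemma 17. It depends only on the restrictions of the templates to $E_K$. Define
$$\Phi(\theta_1,\dots,\theta_t)=\sum_jm_j\,d(\theta_j|_G)+\sum_K\varphi_K.$$

**Some templates have $\Phi\le c^*+\delta\,\mathrm{OPT}$.** If $t=m$, take the patterns of the routes of the assumed plan. Otherwise, let each $\theta_j$ be the pattern of an independent, uniformly random route of that plan. The expectation of the first sum in $\Phi$ is at most the cost of the plan's junction edges.

Fix $K$. Let $h_\psi$ be the number of routes with pattern $\psi$ on $E_K$, and let
$$\tilde h_\psi=\sum_jm_j\,\mathbf 1[\theta_j|_{E_K}=\psi].$$
Then $\mathbb E\tilde h_\psi=h_\psi$ and $\operatorname{Var}\tilde h_\psi\le\sum_jm_j^2\le2m^2/t$.

Redistribute the plan's $m$ pieces for $K$ among the indices, so that as many as possible match the template of their group. This changes neither their total cost nor their use of capacities. The expected number of mismatches is at most
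$$\sum_\psi\mathbb E|\tilde h_\psi-h_\psi|\le3^km\sqrt{2/t}.$$
By (6), the expected penalty over all blocks is at most $\delta mW=\delta\,\mathrm{OPT}$.

**Minimizing $\Phi$.** Compute a tree decomposition of $G/\Pi$ of bounded width [7]. The image of each clique $A(K)$ lies in some bag. Attach to that bag a leaf containing this image and the sites of $K$. This gives a bounded-width decomposition of the quotient network.

Assign all of $E_K$ to the leaf for $K$. After duplicating bags, we may assume that the decomposition is rooted and binary, and that each edge of $G$ is assigned to its own node.

We run the usual connectivity dynamic program for all $t$ templates together. For each template, restricted to the edges assigned in a subtree, a state records:

- which bag vertices are used, and their degree parities;
- the partition of the used bag vertices into connected components;
- whether some component avoids the bag.

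Forgotten vertices must have even degree, and forgotten sites must be used. A component avoiding the bag is allowed only if it is the sole component. At the root, we require these degree conditions for all vertices and exactly one component per template.

At the leaf for $K$, we enumerate the $t$ patterns and compute $\varphi_K$ by Lemma 17. At the node for an edge $e$ of $G$, we charge $d(e)\sum_jm_j\theta_j(e)$. The number of states is bounded, so this minimizes $\Phi$ deterministically within the stated time.

**Recovering a plan.** We use the following fact. Given an even subset of the vertices of a tree, one can take every edge once or twice so that exactly this subset has odd degree.

For an index $i$ in group $j$, start with $\theta_j$. In every block $K$, replace $\theta_j|_{E_K}$ by the $i$th piece chosen for $\varphi_K$. If the patterns agree, support and parities are unchanged.

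If they disagree, the parity changes at an even number of ports, because all site degrees are even before and after. Add each edge of $S_K$ once or twice to restore these parities. The penalty pays for these edges. Since the piece is anchored, it and $S_K$ together connect all sites and ports of $K$. Thus the multigraph remains connected and even after the parts of $\Pi$ are identified.

Now undo the identification. Each used part $P$ contains an even number of junctions of odd degree. For all used parts simultaneously, add each edge of $Z_P$ once or twice, so that the added copy has odd degree exactly at those junctions. The result is connected, has even degrees at junctions, and has degree $2n_p$ at every site $p$. It is therefore a route.

The pieces respect the capacities, so the $m$ routes form a plan. By (5), its cost is at most
$$\min\Phi+2m\delta W\le c^*+3\delta\,\mathrm{OPT}.\qquad∎$$

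**Putting everything together.** Apply Lemma 9, and process each partition from Lemma 10 as follows.

If it has one block, apply Lemma 17 with one group. Give penalty zero to connected patterns without port edges, and penalty $\infty$ to all others. An optimal solution supplies such pieces, so we obtain a plan of cost at most $\mathrm{OPT}$.

If it has several blocks, apply Lemmas 11, 15 and 18. The construction in Lemma 14 shows that the plan required by Lemma 18 exists for every partition.

By Lemma 14, the cheapest plan found costs at most
$$(1+39\delta)\mathrm{OPT}\le(1+\eta)\mathrm{OPT}.$$
Lemma 13 turns it into $m$ edge-disjoint Hamiltonian cycles. By Section 6.1, these form a $(1+\varepsilon)$-approximation in the original metric. The list is bounded, and every step takes time $O_*(|I|^{O(1)})$. This proves Theorem 3. ∎

## 7 Conclusion and Future Work

For any number of tours, the Peripatetic Salesman Problem has an EPTAS in doubling metrics and a $2$-approximation in general metrics. We have not tried to optimize the function $f$ in Theorem 3, which grows very quickly.

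In general metrics, it remains open whether a ratio below $2$ is possible, even for two tours. By Theorem 7, it would suffice to find a system whose cost plus imbalance is at most $(2-\Omega(1))\mathrm{OPT}$. Another question is whether the scheme extends, for arbitrary $m$, to minimizing the longest tour, the objective studied in [6].
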